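\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathbf{M}}
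\newcommand{\err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{center}
\Large\textbf{A Short Proof of the Limit Theorem for McKean--Vlasov Control with Killing and Common Noise}

\vspace{1em}
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hambly and Jettkant proved that the optimal cost of a particle system with killing, contagion, and common noise converges to that of a McKean--Vlasov control problem, and that the strong, relaxed, and closed-loop formulations of this problem are equivalent. We give a short, self-contained proof under the same assumptions. After mollification, the empirical measure of any controlled particle system almost solves the limiting stochastic Fokker--Planck equation, with a Lipschitz feedback. One energy estimate then transfers controls between the finite and the infinite system in both directions, without constructing a limit of the particle system. The same estimate and an elementary resampling argument produce the closed-loop controls.
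\end{abstract}

\section{Introduction}

A mean-field control problem is meant to describe a planner who steers a large population. Justifying this description takes more than propagation of chaos, since a planner who observes every particle can correlate the particles at will.

Hambly and Jettkant \cite{HJ} study this question for diffusions on the real line that share a common noise and are killed at a state-dependent rate. Every killing displaces the survivors, and the planner may react to it. Their main theorem on this model, \cite[Theorem 2.12]{HJ}, concerns affine drifts, convex running costs, and nondegenerate idiosyncratic noise. It says that every relaxed control can be replaced, at no extra cost, by a function of time, the particle's position, and the distribution $\nu_t$ of the survivors, and that the values of the particle systems converge to the common value of four formulations of the limit problem.

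The proof in \cite{HJ} has three parts. Tightness on a space of laws of c\`adl\`ag paths and a controlled martingale problem identify the limit points of the particle system as relaxed controls. The approximation theory of Djete, Possama\"i, and Tan \cite{DPT} connects a subclass of relaxed controls with strong controls. The superposition principle of Lacker, Shkolnikov, and Zhang \cite{LSZ}, together with a uniqueness theorem for a linear SPDE, closes the remaining gap.

Our goal is to show that an estimate of the kind needed for this last uniqueness theorem also does the work of the first two parts. The reason is a scaling property of the real line. A probability measure mollified at scale $\epsilon$ has $L^2$-norm $O(\epsilon^{-1/2})$, while commuting the mollifier with a Lipschitz coefficient gains a factor $\epsilon$. For large $N$, the mollified empirical measure therefore solves the limiting Fokker--Planck equation up to errors of size $\sqrt{\epsilon}$, whatever the controls. The feedback in this equation is a local average of the particles' controls. It is Lipschitz continuous, and by convexity it is asymptotically no more expensive.

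\subsection{Related Literature}

The compactness approach to the limit theory of mean-field control was developed by Lacker \cite{Lacker} and, with common noise, in \cite{DPT}. Methods based on the value function give rates \cite{CDJS, CDJM} and cover absorption at a boundary \cite{CJS}. Closest to our strategy is the work of Munoz \cite{Munoz}. He builds a mean-field competitor directly from each particle control, bounds its cost by Jensen's inequality, and removes the idiosyncratic noises by freezing them. His construction uses repeated optimal couplings and yields sharp rates on the torus, for additive noises and without killing.

For models with killing, \cite{HJ2} obtains optimal feedbacks from backward SPDEs, and Zhang and Wang \cite{ZW} prove a particle limit for several populations whose controls are adapted to the common noise. We know of no proof of \cite[Theorem 2.12]{HJ} other than the original one.

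Several of our tools are borrowed. Dividing a mollified flux by a mollified measure is a standard regularisation \cite[Section 8.1]{AGS}, \cite{Figalli}, which Djete \cite{Djete} applied to mean-field control. Energy estimates for mollified measure-valued SPDEs appear in Kurtz and Xiong \cite{KX} and, at the level of distribution functions, in Hambly and Ledger \cite{HL} and \cite[Appendix B]{HJ}, where they serve to prove uniqueness. Our resampling argument is a simple case of the concatenation by which Brunick and Shreve \cite{BS} extended Gy\"ongy's mimicking theorem \cite{Gyongy}. From \cite{HJ} we also take the idea of suspending the killing of selected particles and the truncation in Appendix \ref{app:wellposed}.

\subsection{Main Contributions and Structure of the Paper}

Section \ref{sec:main} states the theorem. Section \ref{sec:values} contains our main contribution, the transfer principle of Proposition \ref{prop:transfer}. It gives both bounds on the value of the particle system as well as the equality of the strong and relaxed values. Section \ref{sec:closed} constructs the closed-loop controls, and the appendix proves two routine facts.

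We use no result from the works above, only textbook probability and stochastic calculus. In particular, we need no Skorokhod topology, martingale problem, chattering lemma, or superposition principle. The method relies on the one-dimensional state and on the structural assumptions of the theorem. We do not reprove the intermediate results \cite[Theorems 2.7 and 2.9]{HJ}, which hold under weaker assumptions, and we do not consider the singular limit that is also studied there.

\section{Main Results} \label{sec:main}

We first fix notation. Put $w(x) = 1 + x^2$ and $\langle v, \varphi\rangle = \int \varphi \, \d v$. Primes denote derivatives in $x$. For $q = 1, 2$, let $\M^q$ be the space of subprobability measures $v$ on $\R$ with $M_q(v) = \langle v, |x|^q\rangle^{1/q} < \infty$, with the metric
\[
d_q(v, \tilde v) = W_q\bigl(v + (1 - v(\R))\delta_0,\, \tilde v + (1 - \tilde v(\R))\delta_0\bigr) + |v(\R) - \tilde v(\R)|.
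\]
Here $W_q$ is the Wasserstein distance. Kantorovich--Rubinstein duality, applied to $\varphi - \varphi(0)$, gives
\begin{equation} \label{eq:dual}
d_1(v, \tilde v) = \sup\bigl\{\langle v - \tilde v, \varphi\rangle : |\varphi(0)| \le 1,\ \mathrm{Lip}(\varphi) \le 1\bigr\}.
\end{equation}
Filtrations are augmented where necessary, and controls that agree $\d t \otimes \d\pr$-a.e.\ are identified. Constants $C$ depend only on the data in the following assumption, which combines \cite[Assumptions 2.2 and 2.10]{HJ} and is in force throughout.

\begin{assumption} \label{ass}
Let $T > 0$, let $G \subset \R^d$ be nonempty, convex, and compact, and let $m_0$ be a probability measure on $\R$ with finite second moment. The functions $\sigma$, $\sigma_0$, $\alpha$, $b_0$, $\lambda \ge 0$, and the $\R^d$-valued function $b_1$ are measurable on $[0, T] \times \R \times \M^1$, and $b = b_0 + b_1 \cdot g$ for $g \in G$. The costs $f \colon [0, T] \times \R \times \M^2 \times G \to \R$ and $\psi \colon \M^2 \to \R$ are measurable. Moreover,
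\begin{enumerate}[noitemsep, label=(\roman*)]
\item $\sigma$, $\sigma_0$, $\alpha$, $b_1$ are bounded, $\sigma^2 \ge c > 0$, and $|b_0| + \lambda \le C(1 + |x| + M_1(v))$;
\item $\sigma$, $\sigma_0$, $\alpha$, $\lambda$, $b_0$, $b$ are Lipschitz in $(x, v) \in \R \times \M^1$, uniformly in $t$ and $g$;
\item $f$ is continuous in $(x, v, g)$ and convex in $g$, $\psi$ is continuous, and $|f| + |\psi| \le C(1 + x^2 + M_2^2(v))$.
\end{enumerate}
\end{assumption}

Set $a = (\sigma^2 + \sigma_0^2)/2$ and $b_\alpha(t, x, v, g) = b(t, x, v, g) - \alpha(t, x, v)\langle v, \lambda(t, \cdot, v)\rangle$. Each $h \in \{a, b_\alpha, \lambda, \sigma_0\}$ is affine in $g$ and bounded by $C(1 + |x| + M_1(v))$. Using \eqref{eq:dual}, we also have
\begin{align} \label{eq:coeff}
\begin{split}
|h(t, x, v, g) - h(t, \tilde x, \tilde v, \tilde g)| &\le C(1 + M_1(v))\bigl(|x - \tilde x| + d_1(v, \tilde v) + |g - \tilde g|\bigr), \\
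|b_\alpha(t, x, v, g) - b_0(t, x, v)| &\le C(1 + M_1(v)).
\end{split}
\end{align}

\subsection{The Controlled Particle System}

Take initial states $\xi_i \sim m_0$, standard exponential variables $\theta_i$, and Brownian motions $W^0, \dots, W^N$, all independent. The particles start from $X^i_0 = \xi_i$ and follow
\begin{align} \label{eq:ps}
\begin{split}
\d X^i_t &= b(t, X^i_t, \nu^N_t, \gamma^i_t) \, \d t + \sigma(t, X^i_t, \nu^N_t) \, \d W^i_t + \sigma_0(t, X^i_t, \nu^N_t) \, \d W^0_t \\
&\quad - \alpha(t, X^i_{t-}, \nu^N_{t-}) \, \d L^N_t,
\end{split}
\end{align}
where
\[
\Lambda^i_t = \int_0^t \lambda(s, X^i_s, \nu^N_s) \, \d s, \quad I^i_t = \one_{\theta_i > \Lambda^i_t}, \quad \nu^N_t = \frac1N \sum_{i = 1}^N I^i_t \delta_{X^i_t}, \quad L^N_t = 1 - \nu^N_t(\R).
\]
The $G$-valued controls $\gamma^i$ are \textit{admissible} if they are progressive for the filtration $\FF^N$ generated by $(\xi_i, W^i, I^i)_i$ and $W^0$. Thus they are nonanticipative functionals of these variables. Between killings, \eqref{eq:ps} is a Lipschitz SDE. Solving it from one killing to the next gives a unique solution, which is $\FF^N$-adapted. The value $V^N$ is the infimum over admissible controls of
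\[
\ev\biggl[\frac1N \sum_{i = 1}^N \int_0^T I^i_t f(t, X^i_t, \nu^N_t, \gamma^i_t) \, \d t + \psi(\nu^N_T)\biggr].
\]

\subsection{The Strong Mean-Field Control Problem}

A \textit{setup} is a probability space with filtrations $\FF^0 \subset \FF$, an $\F_0$-measurable $\xi \sim m_0$, and $\FF$-Brownian motions $W$ and $W^0$, such that $W^0$ is $\FF^0$-adapted, $(\xi, W)$ is independent of $\F^0_T$, and
\begin{equation} \label{eq:compat}
\pr(A \mid \F^0_T) = \pr(A \mid \F^0_t) \quad \text{for } A \in \F_t \lor \sigma(W).
\end{equation}
Write $\ev^0 = \ev[\,\cdot \mid \F^0_T]$. For bounded $\FF$-progressive $H$ we have
\begin{equation} \label{eq:fubini}
\ev^0 \int_0^t H_s \, \d W_s = 0, \qquad \ev^0 \int_0^t H_s \, \d W^0_s = \int_0^t \ev^0[H_s] \, \d W^0_s.
\end{equation}
This follows from \eqref{eq:compat} for step processes and from It\^o's isometry in general. On a setup, consider the McKean--Vlasov SDE
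\begin{gather}
\d X_t = b_\alpha(t, X_t, \nu_t, \gamma_t) \, \d t + \sigma(t, X_t, \nu_t) \, \d W_t + \sigma_0(t, X_t, \nu_t) \, \d W^0_t, \quad X_0 = \xi, \label{eq:sde} \\
\nu_t = \ev^0[e^{-\Lambda_t}\delta_{X_t}], \qquad \Lambda_t = \int_0^t \lambda(s, X_s, \nu_s) \, \d s, \label{eq:weighted}
\end{gather}
with the cost
\begin{equation} \label{eq:cost}
\ev\biggl[\int_0^T e^{-\Lambda_t} f(t, X_t, \nu_t, \gamma_t) \, \d t + \psi(\nu_T)\biggr].
\end{equation}
Solutions are required to satisfy $\ev\int_0^T X_t^2 \, \d t < \infty$. A \textit{strong control} is a progressive $G$-valued process $\gamma$ on the setup with $\FF^0 = \FF^{W^0}$ and $\FF = \FF^{\xi, W, W^0}$. It determines a unique solution (Lemma \ref{lem:wellposed}), and $V$ denotes the infimum of \eqref{eq:cost} over strong controls.

\subsection{The Relaxed Mean-Field Control Problem}

\begin{definition} \label{def:relaxed}
A \textit{relaxed control} consists of a setup, a progressive process $\Gamma$ of probability measures on $G$, and adapted processes $X$ and $I$ with the following properties, in which $\nu_t = \ev^0[I_t \delta_{X_t}]$ and $\FF^*$ is generated by $X$, $W$, $\int_0^\cdot \Gamma_s \, \d s$, and $\FF^0$:
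\begin{enumerate}[noitemsep, label=(\roman*)]
\item $X$ solves \eqref{eq:sde} with $\gamma_t = \int_G g \, \Gamma_t(\d g)$, and $\ev\int_0^T X_t^2 \, \d t < \infty$;
\item $I$ is c\`adl\`ag, nonincreasing, and $\{0, 1\}$-valued, with $I_0 = 1$;
\item $M = I + \int_0^\cdot I_s \lambda(s, X_s, \nu_s) \, \d s$ is a martingale, and $\ev^0 \int_0^T H \, \d M = 0$ for all bounded $\FF^*$-predictable $H$.
\end{enumerate}
Its cost is $\ev[\int_0^T \int_G I_t f(t, X_t, \nu_t, g) \, \Gamma_t(\d g) \, \d t + \psi(\nu_T)]$. It is \textit{smooth} if $\ev[I_t \mid \F^*_T] = e^{-\Lambda_t}$ for all $t$. It is \textit{closed-loop} if it is smooth and $\Gamma_t = \delta_{\hat g(t, X_t, \nu_t)}$ for a measurable $\hat g \colon [0, T] \times \R \times \M^1 \to G$. The infima of the cost over these three classes are $V_{\mathrm{rl}}$, $V_{\mathrm{srl}}$, and $V_{\mathrm{cl}}$.
\end{definition}

Any solution of \eqref{eq:sde}--\eqref{eq:weighted} on any setup yields a smooth relaxed control with cost \eqref{eq:cost}. Indeed, take an independent standard exponential $\theta$, and add $I_t = \one_{\theta > \Lambda_t}$ to $\FF$. Integrating out $\theta$ shows that \eqref{eq:compat} persists. Given the original $\F_T$, the process $I$ has a deterministic hazard rate, which gives (iii) and smoothness. Hence
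\begin{equation} \label{eq:trivial}
V_{\mathrm{rl}} \le V_{\mathrm{srl}} \le \min\{V, V_{\mathrm{cl}}\}.
\end{equation}

\begin{theorem}[{Hambly and Jettkant \cite[Theorem 2.12]{HJ}}] \label{thm:main}
Under Assumption \ref{ass}, every relaxed control can be replaced by a closed-loop control whose cost is no larger, and
\[
\lim_{N \to \infty} V^N = V_{\mathrm{rl}} = V_{\mathrm{cl}} = V_{\mathrm{srl}} = V.
\]
\end{theorem}

The next two remarks compare our formulation with that of \cite{HJ} and are not used in the proof.

\begin{remark}
In \cite{HJ} a relaxed control is recorded by its \textit{rule}, the joint law of $W^0$ and the conditional law of $(X, W, \Gamma, I)$ given $\F^0_T$. The canonical space of a rule carries a relaxed control in our sense. Conversely, passing to the rule amounts to shrinking the filtrations, so that $\FF^0$ is generated by $W^0$ and the conditional laws of $(X_{\cdot \land t}, W, \Gamma|_{[0, t]}, I_{\cdot \land t})$. These laws are $\F^0_t$-measurable by \eqref{eq:compat}. By the tower property, the change preserves $\nu$, the cost, and every property in Definition \ref{def:relaxed}.
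\end{remark}

\begin{remark}
We have spelt out two conventions that are implicit in \cite[Definition 2.5]{HJ}: property (ii), and that the noises are Brownian motions in a filtration containing $I$. Both are used in \cite[Section 3.5]{HJ} to derive the equation for $\nu$, and the theorem needs them. To see this, let $\sigma = \lambda = 1$, and let $\xi$, $f$, and the other coefficients vanish. Without the first convention, $I \equiv 0$ would beat every strong control for $\psi(v) = v(\R)$. Without the second, $W$ could be the innovation process of the observation $B + \int_0^\cdot I_s \, \d s$, with $B$ a Brownian motion independent of $I$. Then $\ev[I_T W_T] > 0$, which beats every strong control for $\psi(v) = -\langle v, x\rangle$.
\end{remark}

\section{Convergence of the Values} \label{sec:values}

We first place particle systems and relaxed controls in one class of approximate solutions to the stochastic Fokker--Planck equation. We then show that a control can be moved from one member of this class to another.

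\subsection{Approximate Solutions of the Fokker--Planck Equation}

For $v \in \M^1$ and a measurable $g \colon \R \to G$, put
\[
\mathcal{L}^{v, g}_t \varphi = a\varphi'' + b_\alpha \varphi' - \lambda\varphi,
\]
with the coefficients evaluated at $(t, x, v, g(x))$. The constant $C_0$ and the function $r \colon [0, \infty) \to [0, \infty)$ in the next definition are fixed by Proposition \ref{prop:flows}. They depend only on the data, and $r(K) \to 0$ as $K \to \infty$.

\begin{definition} \label{def:flow}
Let $W^0$ be a Brownian motion in a filtration $\GG$. A \textit{flow of order} $N \in \mathbb{N} \cup \{\infty\}$ is a pair $(\nu, g)$ of a progressive $\M^2$-valued process and a progressive $G$-valued field $g_t(x)$ such that the residual
\[
\mathcal{R}_t(\varphi) = \langle \nu_t - m_0, \varphi\rangle - \int_0^t \langle \nu_s, \mathcal{L}_s^{\nu_s, g_s}\varphi\rangle \, \d s - \int_0^t \langle \nu_s, \sigma_0(s, \cdot, \nu_s)\varphi'\rangle \, \d W^0_s
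\]
and the tails of $\nu$ satisfy
\begin{equation} \label{eq:flow}
\ev|\mathcal{R}_t(\varphi)|^2 \le \frac{C_0\|\varphi\|_{C^2}^2}{N}, \qquad \ev\sup_{s \le T}\langle \nu_s, w\one_{|x| \ge K}\rangle \le r(K)
\end{equation}
for all $t \le T$, $\varphi \in C^2_b(\R)$, and $K \ge 0$. Its cost is
\[
\J(\nu, g) = \ev\biggl[\int_0^T \langle \nu_t, f(t, \cdot, \nu_t, g_t(\cdot))\rangle \, \d t + \psi(\nu_T)\biggr].
\]
\end{definition}

A flow remains a flow when $\GG$ is enlarged in such a way that $W^0$ remains a Brownian motion. For the particle system we need one fact about the killing times.

\begin{lemma} \label{lem:killing}
For admissible controls, the processes $M^i = I^i + \int_0^\cdot I^i_s \, \d\Lambda^i_s$ are orthogonal square-integrable $\FF^N$-martingales, and a.s.\ no two particles are killed simultaneously.
\end{lemma}

\begin{proof}
Fix $t$ and $A \subset \{1, \dots, N\}$. Run the system with the same control functionals, but never kill the particles in $A$. This system, with cumulative intensities $\Lambda^{A, i}$, is independent of $(\theta_i)_{i \in A}$, and it agrees with the original one until the first killing in $A$. So $A$ is the set of survivors at time $t$ exactly when all other particles of the modified system are dead and $\theta_i > \Lambda^{A, i}_t$ for every $i \in A$. On this event the two histories agree up to $t$.

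By lack of memory, it follows that given $\F^N_t$ the variables $\theta_i - \Lambda^i_t$ of the survivors are independent standard exponentials. For a dead particle, $\theta_i = M^i_t$. Therefore
\[
M^i_t = \ev[\theta_i \mid \F^N_t], \qquad M^i_t M^j_t = \ev[\theta_i\theta_j \mid \F^N_t] \quad (i \ne j).
\]
This proves the first claim. The covariation $[M^i, M^j]_T$ thus has mean zero, and it is the indicator that $i$ and $j$ are killed simultaneously in $[0, T]$.
\end{proof}

\begin{proposition} \label{prop:flows}
For suitable $C_0$ and $r$ the following holds. Every admissible $N$-particle control yields a flow $(\nu^N, g)$ of order $N$ in $\FF^N$, and every relaxed control yields a flow $(\nu, g)$ of order $\infty$ in $\FF^0$. The cost of the flow is at most that of the control. If the control is $\eta_t(X^i_t)$, respectively $\delta_{\eta_t(X_t)}$, for a field $\eta$ progressive in that filtration, we may take $g = \eta$.
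\end{proposition}

\begin{proof}
Let a bar denote the average over particles in the first case and $\ev^0$ in the second, and drop the indices. Then $\nu_t = \overline{I_t\delta_{X_t}}$. Let $g_t$ be the density of $\overline{I_t\gamma_t\delta_{X_t}}$ with respect to $\nu_t$. Optional projection and differentiation along dyadic partitions provide a progressive version. Since $g_t$ is a conditional mean of the control, it takes values in $G$, and Jensen's inequality gives the claim about the cost. The affine drift satisfies
\[
\overline{I_t\, b(t, X_t, \nu_t, \gamma_t)\varphi'(X_t)} = \langle \nu_t, b(t, \cdot, \nu_t, g_t)\varphi'\rangle.
\]

\textit{Tails.} Let $\zeta$ be the sum of $1 + |X_0|$ and the supremum of the absolute value of the Brownian integrals in $X$. These integrals have uniformly bounded fourth moments. Hence the variables $\zeta^2$, and with them $\overline{\zeta}{}^2$, are uniformly integrable over all controls and all $N$. The jumps of a particle add up to at most $\sup|\alpha|$, so in both cases
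\[
|X_t| \le C\zeta + C\int_0^t \bigl(|X_s| + \overline{|X_s|}\bigr) \, \d s.
\]
Gr\"onwall's inequality, applied first to $\overline{|X|}$, gives $X^* := \sup_t |X_t| \le C(\zeta + \overline{\zeta})$. We take for $r(K)$ the supremum of $\ev[w(X^*)\one_{X^* \ge K}]$ over all these systems.

\textit{Residual.} For a relaxed control, apply It\^o's formula to $I_t\varphi(X_t)$ and take $\ev^0$. By \eqref{eq:fubini} and Definition \ref{def:relaxed}(iii), $\mathcal{R}_t(\varphi) = 0$.

In the particle system, killings occur one at a time. By Taylor's formula, the killing of particle $j$ at time $s$ changes $\langle \nu_s, \varphi\rangle$ by $-H^j_s/N + O(\|\varphi\|_{C^2}/N^2)$, where
\[
H^j_s = \varphi(X^j_{s-}) + \langle \nu_{s-}, \alpha(s, \cdot, \nu_{s-})\varphi'\rangle.
\]
There are at most $N$ killings. Since $\d I^j = \d M^j - I^j \, \d\Lambda^j$, It\^o's formula gives
\[
\mathcal{R}_t(\varphi) = \langle \nu_0 - m_0, \varphi\rangle + \frac1N\sum_{j = 1}^N \int_0^t \bigl(I^j_s (\sigma\varphi')(X^j_s) \, \d W^j_s + H^j_s \, \d M^j_s\bigr) + O\biggl(\frac{\|\varphi\|_{C^2}}{N}\biggr).
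\]
The initial states are independent, the martingales are orthogonal, and $[M^j]_T \le 1$. This proves \eqref{eq:flow}.
\end{proof}

\subsection{The Energy Estimate}

We measure distances in a weighted $H^{-1}$-norm. For $R \ge 1$ let
\[
p(x) = \frac{1 + x^2}{(1 + x^2/R^2)^2}, \qquad \|\phi\| = \|p\phi\|_{L^2(\R)}.
\]
The growth of $p$ on $[-R, R]$ will let us control $d_1$, and its decay at infinity makes all integrals converge. \emph{No constant $C$ below depends on $R$.} Direct computation shows
\begin{equation} \label{eq:weight}
1/w \le p \le \min\{w, R^4/w\}, \qquad |p'| \le 6|x|p/w, \qquad p(x + y) \le 8p(x)w(y)^3.
\end{equation}
In particular, $\|w^{1/2}\phi\| \le R^4\|\phi\|_{\mathbb{H}}$ for the space $\mathbb{H} = L^2(\d x/w)$, which contains the bounded functions. By Minkowski's inequality, for a kernel $\chi$, a function $\phi$, and a positive measure $v$,
\begin{equation} \label{eq:young}
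\|\chi * \phi\| \le 8\|w^3\chi\|_{L^1}\|\phi\|, \qquad \|\chi * v\| \le 8\|w^3\chi\|_{L^2}\langle v, p\rangle.
\end{equation}

Let $k(x) = 1/(\pi\cosh x)$, a probability density with $|k'| \le k$. For $0 < \epsilon \le 1$ put $k_\epsilon = \epsilon^{-1}k(\cdot/\epsilon)$ and $v^\epsilon = k_\epsilon * v$. Taking $\chi = |x|k_\epsilon$ in \eqref{eq:young} gives the commutator bound
\begin{equation} \label{eq:comm}
\biggl\|\int k_\epsilon(\cdot - y)\Phi(\cdot, y) \, v(\d y)\biggr\| \le C\ell\sqrt{\epsilon}\,\langle v, p\rangle \quad \text{if } |\Phi(x, y)| \le \ell|x - y|.
\end{equation}

Finally, let $S = (1 + \partial_x)^{-1}$ be convolution with $e^{-x}\one_{x > 0}$. It is bounded for $\|\cdot\|$ by \eqref{eq:young}, and likewise on $\mathbb{H}$. So is $S\partial_x = 1 - S$. A cutoff argument (Lemma \ref{lem:metric}) shows that for $R = 1/\epsilon$ and $0 < \delta \le \epsilon$,
\begin{equation} \label{eq:metric}
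d_1(v, \tilde v) \le C\|S(v^\epsilon - \tilde v^\delta)\| + C\epsilon\langle v + \tilde v, w\rangle.
\end{equation}

\begin{lemma} \label{lem:energy}
Evaluate the coefficients along a progressive $\M^1$-valued process $v$. Let $z_0 \in \mathbb{H}$ be deterministic and
\begin{equation} \label{eq:z}
\d z = (F_a'' - F_{b_\alpha}' - F_\lambda) \, \d t - F_{\sigma_0}' \, \d W^0,
\end{equation}
where the $F_h$ and their first two derivatives are progressive and a.s.\ in $L^2([0, T]; \mathbb{H})$. Suppose that $\kappa \ge 1 + M_1(v)$ and $\err \ge 0$ are progressive, a.s.\ in $L^2([0, T])$, and that a.e.
\[
\|F_h - hz\| \le \kappa\|Sz\| + \err \quad (h = a, \lambda, \sigma_0), \qquad \|F_{b_\alpha} - b_0z\| \le \kappa(\|z\| + \err).
\]
Set
\[
\mathsf{A} = \|Sz_0\|^2 + \int_0^T \err_t^2 \, \d t, \qquad \mathsf{B} = \sup_{t \le T}\|Sz_t\|^2 + \int_0^T \|z_t\|^2 \, \d t.
\]
Then for all $y > 0$ and $K \ge 1$,
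\begin{equation} \label{eq:energy}
\pr(\mathsf{B} > e^{CK}y) \le \frac1K + \pr\biggl(\int_0^T \kappa_t^2 \, \d t > K\biggr) + \pr(\mathsf{A} > y).
\end{equation}
\end{lemma}

We apply this along sequences for which $\int_0^T \kappa_t^2 \, \d t$ is bounded in probability. If $\mathsf{A}$ is then bounded in probability, or tends to zero in probability, the same is true of $\mathsf{B}$.

\begin{proof}
Put $u = Sz$, so that $z = u + u'$, and let $\Theta = \kappa\|u\| + \err$. For Lipschitz $h$ we have $hz = (1 + \partial_x)(hu) - h'u$, whence
\[
S(hz) = hu - S(h'u), \qquad (1 - S)(hz) = hu' + S(h'u).
\]
The functions $a$, $b_0$, $\lambda$, $\sigma_0$ are $C$-Lipschitz. Applying $S$ to \eqref{eq:z} therefore gives
\[
\d u = \bigl((au' + P_1)' - b_0u' - \lambda u + P_2\bigr) \, \d t - (\sigma_0u' + P_3) \, \d W^0,
\]
with $\|P_1\| + \|P_3\| \le C\Theta$ and $\|P_2\| \le C\kappa(\|u\| + \|u'\| + \err)$. We apply It\^o's formula and integrate by parts, which is allowed since $u, u' \in \mathbb{H}$. The drift of $\|u\|^2$ is
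\[
\int \Bigl(-2(au' + P_1)(up^2)' + u^2(b_0p^2)' - 2\lambda u^2p^2 + 2P_2up^2\Bigr) \, \d x + \|\sigma_0u' + P_3\|^2.
\]
Now $2a - \sigma_0^2 = \sigma^2 \ge c$ and $\lambda \ge 0$, while \eqref{eq:weight} gives $|p'| \le 3p$ and $|(b_0p^2)'| \le C\kappa p^2$. So the drift is at most $-c\|u'\|^2 + C\Theta(\Theta + \|u'\|)$. By Young's inequality, this is at most
\[
-\tfrac{c}{4}\|z\|^2 + C_1(\kappa^2\|u\|^2 + \err^2)
\]
for some $C_1 \ge 1$. With $\Xi_t = \exp(-C_1\int_0^t \kappa_s^2 \, \d s)$ we obtain
\[
\Xi_t\|u_t\|^2 + \frac{c}{4}\int_0^t \Xi_s\|z_s\|^2 \, \d s \le C_1\biggl(\|u_0\|^2 + \int_0^t \err_s^2 \, \d s\biggr) + \mathcal{M}_t
\]
for a continuous local martingale $\mathcal{M}$ with $\mathcal{M}_0 = 0$. Stop when the expression in parentheses exceeds $y$. The stopped process $C_1y + \mathcal{M}$ is nonnegative, so it exceeds $KC_1y$ with probability at most $1/K$. This gives \eqref{eq:energy}.
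\end{proof}

\subsection{Transfer of Controls between Flows}

A \textit{simple feedback} in $\GG$ is a field $\eta$ such that, on a deterministic grid $0 = t_0 < \dots < t_n = T$, we have $\eta_t = \eta^j$ on $[t_j, t_{j + 1})$, where $\eta^j$ is $\G_{t_j}$-measurable and takes values in a finite set $\mathcal{U}$ of Lipschitz maps $\R \to G$.

\begin{proposition} \label{prop:transfer}
There is a function $\varpi$, with $\varpi(\epsilon) \to 0$ as $\epsilon \to 0$, that has the following property. For $0 < \epsilon \le 1$ and every flow $(\nu, g)$ in $\GG$ of order at least $e^{1/\epsilon}$, there is a simple feedback $\eta$ in $\GG$ such that
\[
\J(\tilde\nu, \eta) \le \J(\nu, g) + \varpi(\epsilon)
\]
for every flow $(\tilde\nu, \eta)$ of order at least $e^{1/\epsilon}$ with the same $W^0$. The second flow may live in a larger filtration, on an extension of the probability space.
\end{proposition}

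\begin{proof}
\textit{Step 1: The feedback.} Take $R = 1/\epsilon$ and put
\[
\rho_t = \nu_t^\epsilon, \qquad \bar g_t = (g_t\nu_t)^\epsilon/\rho_t,
\]
with $\bar g_t$ a fixed element of $G$ if $\nu_t = 0$. Then $\bar g_t$ is $G$-valued, and it is $C/\epsilon$-Lipschitz because $|k_\epsilon'| \le k_\epsilon/\epsilon$. The set of all such maps is compact for $\|\cdot\|$. Approximate $\bar g$ by adapted step processes and round their values to a fine finite net of this set. This gives a $C/\epsilon$-Lipschitz simple feedback $\eta$ with $\ev\int_0^T \|\eta_t - \bar g_t\|^2 \, \d t \le \epsilon^3$. Since $\rho \le 1/\epsilon$,
\begin{equation} \label{eq:eta}
\ev\int_0^T \|(\eta_t - \bar g_t)\rho_t\|^2 \, \d t \le \epsilon.
\end{equation}

It suffices to prove $\J(\tilde\nu, \eta) \le \J(\nu, g) + o(1)$ along any sequence $\epsilon \to 0$ and any corresponding sequence of such flows. We omit the index. Put
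\[
\delta = \epsilon^3, \qquad \tilde\rho_t = \tilde\nu_t^\delta, \qquad \Pi_t = 1 + \langle \nu_t + \tilde\nu_t, w\rangle.
\]
By \eqref{eq:flow}, $\sup_t \Pi_t$ is bounded in probability. Call a process $\phi$ \textit{negligible} if $\int_0^T \|\phi_t\|^2 \, \d t \to 0$ in probability, and write $\approx$ for equality up to a negligible process. Multiplication by $\Pi$ preserves negligibility.

\textit{Step 2: The mollified equations.} For $h \in \{a, b_\alpha, \lambda, \sigma_0\}$ let $h[v](x) = h(t, x, v, \eta_t(x))$ and
\[
F_h = \bigl(h(t, \cdot, \nu_t, g_t)\nu_t\bigr)^\epsilon, \qquad \tilde F_h = \bigl(h[\tilde\nu_t]\tilde\nu_t\bigr)^\delta.
\]
Define $z$ and $\tilde z$ by \eqref{eq:z} with these data, starting from $m_0^\epsilon$ and $m_0^\delta$. Then $\rho_t(x) - z_t(x) = \mathcal{R}_t(k_\epsilon(x - \cdot))$, and similarly for $\tilde\rho - \tilde z$. As $\|k_\delta\|_{C^2} \le C\epsilon^{-9}$, \eqref{eq:flow} gives
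\begin{equation} \label{eq:small}
\ev\|\rho_t - z_t\|_{\mathbb{H}}^2 + \ev\|\tilde\rho_t - \tilde z_t\|_{\mathbb{H}}^2 \le C\epsilon^{-18}e^{-1/\epsilon}.
\end{equation}
So these differences are negligible even after multiplication by $w^{1/2}$ and by any power of $1/\epsilon$.

Since $h$ is affine in the control,
\[
F_h(x) - h(t, x, \nu_t, \bar g_t(x))\rho_t(x) = \int k_\epsilon(x - y)\bigl(h(t, y, \nu_t, g_t(y)) - h(t, x, \nu_t, g_t(y))\bigr) \, \nu_t(\d y).
\]
By \eqref{eq:coeff} and \eqref{eq:comm}, this has norm at most $C\Pi^2\sqrt{\epsilon}$. By \eqref{eq:eta}, replacing $\bar g$ with $\eta$ causes a negligible error. Next, $h[\tilde\nu]$ is $C\Pi/\epsilon$-Lipschitz, so \eqref{eq:comm} gives $\|\tilde F_h - h[\tilde\nu]\tilde\rho\| \le C\Pi^2\sqrt{\delta}/\epsilon = C\Pi^2\sqrt{\epsilon}$. Altogether,
\begin{equation} \label{eq:flux}
F_h \approx h[\nu]\rho \approx h[\nu]z, \qquad \tilde F_h \approx h[\tilde\nu]\tilde\rho \approx h[\tilde\nu]\tilde z.
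\end{equation}

\textit{Step 3: The two flows stay close.} The kernels $Sk_\epsilon$ converge in $L^2(w^6 \, \d x)$. Hence, by \eqref{eq:young}, $\|S\tilde z_0\|$ is bounded and $\|S(z_0 - \tilde z_0)\| \to 0$. By \eqref{eq:flux} and \eqref{eq:coeff}, Lemma \ref{lem:energy} applies to $\tilde z$ with $v = \tilde\nu$ and $\kappa = C\Pi$. As $\tilde\rho \approx \tilde z$, it shows that
\begin{equation} \label{eq:apriori}
\int_0^T \|\tilde\rho_t\|^2 \, \d t \quad \text{is bounded in probability.}
\end{equation}
For the difference of the two equations, \eqref{eq:small} and \eqref{eq:flux} give
\[
F_h - \tilde F_h \approx h[\nu](z - \tilde z) + (h[\nu] - h[\tilde\nu])\tilde\rho.
\]
The last term has norm at most $C\Pi\, d_1(\nu, \tilde\nu)\|\tilde\rho\|$, and by \eqref{eq:metric},
\[
d_1(\nu, \tilde\nu) \le C\|S(z - \tilde z)\| + \Delta, \qquad \Delta = C\bigl(\|\rho - z\| + \|\tilde\rho - \tilde z\| + \epsilon\Pi\bigr).
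\]
The process $\Delta\tilde\rho$ is negligible. For the first two summands of $\Delta$ this follows from \eqref{eq:small} and $\|\tilde\rho\| \le C\Pi\delta^{-1/2}$, and for the third from \eqref{eq:apriori}. Thus Lemma \ref{lem:energy} applies to $z - \tilde z$, with $v = \nu$, $\kappa = C\Pi(1 + \|\tilde\rho\|)$, and $\mathsf{A} \to 0$ in probability. We conclude that
\begin{equation} \label{eq:close}
\rho \approx \tilde\rho, \qquad d_1(\nu_t, \tilde\nu_t) \to 0 \text{ in probability for every } t.
\end{equation}

\textit{Step 4: The costs.} The tail bound in \eqref{eq:flow} makes $\sup_t \Pi_t$ uniformly integrable. It also shows that, outside an event of arbitrarily small probability, both flows stay in a compact subset of $\M^2$ of the form
\[
\mathcal{K} = \{v : \langle v, w\one_{|x| > K_n}\rangle \le 1/n \text{ for all } n\},
\]
with $K_n$ independent of $\epsilon$. On $\mathcal{K}$ the metrics $d_1$ and $d_2$ are uniformly equivalent. So \eqref{eq:close} gives $\ev|\psi(\tilde\nu_T) - \psi(\nu_T)| \to 0$.

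By the same tail bound, multiplying $f$ by continuous cutoffs in $x$ and $M_2(v)$ changes the costs of all flows by a uniformly small amount. It preserves convexity in $g$. We may therefore assume that $f$ is bounded and vanishes for $x$ outside a compact interval. For each $t$ it is then uniformly continuous on $\R \times \mathcal{K} \times G$. By dominated convergence in $t$, a perturbation of its arguments that tends to zero in measure changes the integrals below by $o(1)$.

Write $\mathcal{C}(m, v, g) = \ev\int_0^T \langle m_t, f(t, \cdot, v_t, g_t)\rangle \, \d t$. We claim that
\begin{align*}
\mathcal{C}(\tilde\nu, \tilde\nu, \eta) &= \mathcal{C}(\tilde\rho, \nu, \eta) + o(1) = \mathcal{C}(\rho, \nu, \eta) + o(1) \\
&= \mathcal{C}(\rho, \nu, \bar g) + o(1) \le \mathcal{C}(\nu, \nu, g) + o(1).
\end{align*}
The first equality uses \eqref{eq:close} and $|\eta_t(x + \delta y) - \eta_t(x)| \le C\epsilon^2|y|$. The second uses $\rho \approx \tilde\rho$ and the third uses \eqref{eq:eta}. In both we use that $\|\cdot\|$ controls the $L^1$-norm on compact intervals, as $p \ge 1/w$. For the last step, Jensen's inequality gives
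\[
\rho_t(x)f(t, x, \nu_t, \bar g_t(x)) \le \int k_\epsilon(x - y)f(t, x, \nu_t, g_t(y)) \, \nu_t(\d y),
\]
and after integration we may replace $x$ by $y$ inside $f$ at a cost of $o(1)$.
\end{proof}

\subsection{Equivalence between the Particle, Strong, and Relaxed Problems}

The feedback $\eta$ may use more information than the common noise. Since it makes only finitely many choices, backward induction removes this information.

\begin{lemma} \label{lem:derandom}
Let $W^0$ be a $\GG$-Brownian motion and $\eta$ a simple feedback in $\GG$. Then there is a flow $(\tilde\nu, \eta)$ of order $\infty$ with $\J(\tilde\nu, \eta) \ge V$.
\end{lemma}

\begin{proof}
Adjoin $(\xi, W)$ independent of $\G_T$, which gives a setup with $\FF^0 = \GG$. For each deterministic $y = (y^0, \dots, y^{n - 1}) \in \mathcal{U}^n$, let $(X^y, \nu^y)$ be the strong solution of \eqref{eq:sde}--\eqref{eq:weighted} with $\gamma_t = y^j(X_t)$ on $[t_j, t_{j + 1})$, given by Lemma \ref{lem:wellposed}. Let $c_n(y)$ be its conditional cost given $W^0$.

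By uniqueness, the solution up to time $t_{j + 1}$ depends only on $y^0, \dots, y^j$. Substituting $\eta$ for $y$ therefore gives an adapted solution $(X^\eta, \nu^\eta)$ of \eqref{eq:sde}--\eqref{eq:weighted} on our setup, since $\ev^0$ integrates only over $(\xi, W)$. By Proposition \ref{prop:flows}, $(\nu^\eta, \eta)$ is a flow of order $\infty$. Its cost is $\ev c_n(\eta)$. Define recursively
\[
c_j(y^0, \dots, y^{j - 1}) = \min_{y^j \in \mathcal{U}} \ev\bigl[c_{j + 1}(y^0, \dots, y^j) \bigm| \F^{W^0}_{t_j}\bigr].
\]
Conditioning on $\G_{t_j}$ gives the same result, because $W^0$ is a $\GG$-Brownian motion. Hence $\ev c_{j + 1}(\eta^0, \dots, \eta^j) \ge \ev c_j(\eta^0, \dots, \eta^{j - 1})$. Equality holds for the feedback $\eta_*$ that picks a minimiser at each step, so $\ev c_n(\eta) \ge \ev c_n(\eta_*)$. As $\eta_*$ is $\FF^{W^0}$-adapted, the right-hand side is the cost of a strong control.
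\end{proof}

\begin{corollary} \label{cor:values}
We have $\lim_{N \to \infty} V^N = V = V_{\mathrm{rl}}$.
\end{corollary}

\begin{proof}
Let $N \ge e^{1/\epsilon}$. Apply Proposition \ref{prop:transfer} to the flow of any $N$-particle control or any relaxed control, and take $\tilde\nu$ from Lemma \ref{lem:derandom}. This gives
\[
V \le \min\{V^N, V_{\mathrm{rl}}\} + \varpi(\epsilon).
\]
Next apply it to the flow of any strong control. This flow and the resulting $\eta$ are functionals of $W^0$, so we may realise them on the space of the particle system. With $\gamma^i_t = \eta_t(X^i_t)$, the system \eqref{eq:ps} is still Lipschitz between killings, and the controls are admissible. Taking $\tilde\nu = \nu^N$ gives $V^N \le V + \varpi(\epsilon)$. Now let $\epsilon \to 0$ and use \eqref{eq:trivial}.
\end{proof}

\section{Construction of Closed-Loop Controls} \label{sec:closed}

We will average the feedback of a flow given $(t, x, \nu_t)$. Two lemmas are needed, one to identify a solution of the Fokker--Planck equation with the distribution of a particle and one to solve the averaged equation.

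\subsection{Uniqueness for the Linear Equation}

\begin{lemma} \label{lem:unique}
Let $g$ be a progressive $G$-valued field and $v$ a progressive $\M^1$-valued process with $\ev\int_0^T M_1^2(v_t) \, \d t < \infty$. Up to modification, at most one process $m$ with the properties required of $v$ satisfies
\begin{equation} \label{eq:linear}
\langle m_t, \varphi\rangle = \langle m_0, \varphi\rangle + \int_0^t \langle m_s, \mathcal{L}^{v_s, g_s}_s\varphi\rangle \, \d s + \int_0^t \langle m_s, \sigma_0(s, \cdot, v_s)\varphi'\rangle \, \d W^0_s
\end{equation}
a.s.\ for each $t \le T$ and $\varphi \in C_b^2(\R)$.
\end{lemma}

\begin{proof}
Take $R = 1$, so that $p \le 1$, and $\kappa = C(1 + M_1(v))$. If $m$ is a solution or a difference of two solutions, then $z = m^\epsilon$ satisfies \eqref{eq:z} with $F_h = (hm)^\epsilon$. By \eqref{eq:comm}, $\|(hm)^\epsilon - hz\| \le C\sqrt{\epsilon}$ for $h = a, b_0, \lambda, \sigma_0$. To use Lemma \ref{lem:energy} it remains to bound $((b_\alpha - b_0)m)^\epsilon$.

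If $m$ is a solution, positivity bounds this function pointwise by $\kappa z$. The lemma shows that $\int_0^T \|m_t^\epsilon\|^2 \, \d t$ is bounded in probability, so its limit inferior along $\epsilon = 1/n$ is a.s.\ finite. By Fatou's lemma and weak compactness, $m_t$ has a density for a.e.\ $t$, and $\int_0^T \|m_t\|^2 \, \d t < \infty$ almost surely.

If $m$ is a difference of solutions, \eqref{eq:young} now gives
\[
\|((b_\alpha - b_0)m)^\epsilon\| \le \kappa\|m\| \le \kappa(\|z\| + \|m - m^\epsilon\|).
\]
We apply the lemma with $z_0 = 0$ and $\err = C\sqrt{\epsilon} + \|m - m^\epsilon\|$, which a.s.\ tends to zero in $L^2([0, T])$. Thus $\|Sm_t^\epsilon\| \to 0$ in probability for each $t$, which forces $m_t = 0$.
\end{proof}

\subsection{Removing a Centred Drift by Resampling}

\begin{lemma} \label{lem:mimic}
Let $Y$ be a continuous adapted process with values in a compact subset of $\ell^2$, such that
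\[
\d Y_t = (U(t, Y_t) + \beta_t) \, \d t + \Sigma(t, Y_t) \, \d W^0_t.
\]
Suppose that $U$ and $\Sigma$ are Borel, $\beta$ is progressive, $\Sigma$ and $\beta$ are bounded, $\ev\int_0^T |U(t, Y_t)|^2 \, \d t < \infty$, and $\ev[\beta_t \mid Y_t] = 0$ for a.e.\ $t$. Then the equation with $\beta = 0$ has a weak solution $\hat Y$ such that $\hat Y_t$ and $Y_t$ have the same law for every $t$.
\end{lemma}

\begin{proof}
\textit{Step 1: The grid.} Put $D_t = \int_0^t \beta_s \, \d s$, with $\beta = 0$ after $T$, and $q_n(t) = \ev|D_{t + 1/n} - D_t - \beta_t/n|$. By Lebesgue's differentiation theorem, $n\int_0^T q_n(t) \, \d t \to 0$. This quantity is the average over $s \in (0, 1/n)$ of the sum of $q_n$ over the points $s + j/n < T$. We can therefore choose $s = s_n$ such that these sums tend to zero and $\ev[\beta_t \mid Y_t] = 0$ at all of the points. Adding $0$ and $T$ gives a grid $(t_j)$ of mesh at most $1/n$ with
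\begin{equation} \label{eq:grid}
\sum_j \ev\bigl|\ev[D_{t_{j + 1}} - D_{t_j} \mid Y_{t_j}]\bigr| \to 0.
\end{equation}

\textit{Step 2: Resampling.} Call $(Y_t, W^0_t - W^0_{t_j}, D_t - D_{t_j})_{t \in [t_j, t_{j + 1}]}$ the $j$th block. Build a continuous process $(Y^n, B^n, D^n)$ from $Y^n_0 \sim Y_0$ and $B^n_0 = 0$, $D^n_0 = 0$ as follows. Given its past up to $t_j$, draw its next block from the conditional law of the original block given $Y_{t_j}$, evaluated at $Y^n_{t_j}$.

By induction, every block has its original law. In particular, $Y^n_t \sim Y_t$ for all $t$. An increment of $B^n$ within a block is independent of the earlier part of that block, which includes $Y^n_{t_j}$. Given $Y^n_{t_j}$, the block is independent of the previous blocks. So $B^n$ is a Brownian motion in the filtration of the new process. Adding up the equations for the blocks gives
\begin{equation} \label{eq:resampled}
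Y^n_t = Y^n_0 + \int_0^t U(s, Y^n_s) \, \d s + \int_0^t \Sigma(s, Y^n_s) \, \d B^n_s + D^n_t.
\end{equation}
Within a block, $D^n$ moves by $O(1/n)$. By \eqref{eq:grid}, the conditional means of its block increments given the past contribute $o(1)$ in $L^1$. The centred increments are orthogonal and contribute $O(n^{-1/2})$ in $L^2$. Hence $\ev|D^n_t| \to 0$ for every $t$.

\textit{Step 3: The limit.} The processes $Y^n$ take values in a compact set, their drifts are bounded in $L^2(\d t \otimes \d\pr)$, and their diffusion coefficient is bounded. So $(Y^n, B^n)$ is tight for uniform convergence. After passing to a subsequence and changing the probability space, it converges a.s.\ to some $(\hat Y, \hat B)$. Then $\hat Y_t \sim Y_t$, and $\hat B$ is a Brownian motion in the filtration of $(\hat Y, \hat B)$, since independence survives weak limits.

For bounded continuous integrands, both integrals in \eqref{eq:resampled} converge in probability to their counterparts for $(\hat Y, \hat B)$, by approximation with Riemann sums. Now approximate $U$ and $\Sigma$ by such functions in $L^2(\pr(Y_t \in \d y) \, \d t)$. Because the marginals are fixed, the resulting errors in the integrals are small in $L^2$, uniformly in $n$ and also for the limit. So we may pass to the limit in \eqref{eq:resampled}.
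\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Corollary \ref{cor:values} and \eqref{eq:trivial}, only the first assertion remains. Fix a relaxed control and let $(\nu, g)$ be its flow.

\textit{Step 1: The feedback function.} Let $\hat g(t, x, \nu_t)$ be the conditional mean of $g_t(x)$ given $(t, x, \nu_t)$ under the finite measure $\nu_t(\d x) \, \d t \, \d\pr$. We choose $\hat g$ Borel and $G$-valued. By Jensen's inequality,
\begin{equation} \label{eq:jensen}
\ev\biggl[\int_0^T \bigl\langle \nu_t, f(t, \cdot, \nu_t, \hat g(t, \cdot, \nu_t))\bigr\rangle \, \d t + \psi(\nu_T)\biggr] \le \J(\nu, g).
\end{equation}
The left-hand side depends on $\nu$ only through its one-time marginals.

\textit{Step 2: The measure-valued process.} Choose $\varphi_i \in C_c^2(\R)$ with $\|\varphi_i\|_{C^2} \le 2^{-i}$ whose span is dense in $C_c^2(\R)$ for this norm. The map $\iota(v) = (\langle v, \varphi_i\rangle)_{i \ge 1}$ sends the vaguely compact set of subprobability measures injectively onto a compact subset of $\ell^2$. Its restriction to $\M^2$ is a Borel isomorphism onto a Borel set. Since $\mathcal{R} = 0$, a version of $Y = \iota(\nu)$ satisfies the equation in Lemma \ref{lem:mimic} with
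\begin{gather*}
U^i(t, \iota(v)) = \bigl\langle v, \mathcal{L}_t^{v, \hat g(t, \cdot, v)}\varphi_i\bigr\rangle, \qquad \Sigma^i(t, \iota(v)) = \langle v, \sigma_0(t, \cdot, v)\varphi_i'\rangle, \\
\beta^i_t = \bigl\langle \nu_t, \varphi_i'\, b_1(t, \cdot, \nu_t) \cdot (g_t - \hat g(t, \cdot, \nu_t))\bigr\rangle.
\end{gather*}
We extend $U$, $\Sigma$, and $\iota^{-1}$ by zero outside $\iota(\M^2)$. The required bounds follow from Assumption \ref{ass} and \eqref{eq:flow}, and $\ev[\beta_t \mid \nu_t] = 0$ for a.e.\ $t$ by the definition of $\hat g$.

The lemma gives a new probability space with a filtration $\GG$, a Brownian motion that we again call $W^0$, and a progressive process $\hat\nu = \iota^{-1}(\hat Y)$ with $\hat\nu_t \sim \nu_t$. The process $m = \hat\nu$ solves \eqref{eq:linear} with $v = \hat\nu$ and feedback $\hat g(t, \cdot, \hat\nu_t)$. This holds first for the $\varphi_i$, and then for all $\varphi \in C_b^2(\R)$ by density, cutoff, and dominated convergence.

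\textit{Step 3: The particle.} Adjoin $\xi \sim m_0$ and a Brownian motion $\bar W$, independent of each other and of $\G_T$. Let $\FF^0 = \GG$ and $\FF = \GG \lor \FF^{\xi, \bar W}$. With the coefficients evaluated at $(t, X_t, \hat\nu_t)$, solve
\[
\d X_t = \bigl(b_0 - \alpha\langle \hat\nu_t, \lambda(t, \cdot, \hat\nu_t)\rangle\bigr) \, \d t + \sigma \, \d\bar W_t + \sigma_0 \, \d W^0_t, \qquad X_0 = \xi.
\]
This is an ordinary SDE whose Lipschitz constant $C(1 + M_1(\hat\nu_t))$ is a.s.\ square-integrable in time. The process $\vartheta_t = (b_1 \cdot \hat g/\sigma)(t, X_t, \hat\nu_t)$ is bounded. Let $Z$ be the stochastic exponential of $\int \vartheta \, \d\bar W$, and put $\d\mathbb{Q} = Z_T \, \d\pr$ and $W = \bar W - \int_0^\cdot \vartheta_s \, \d s$.

We check that this is a setup under $\mathbb{Q}$. By Girsanov's theorem, $W$ and $W^0$ are $\FF$-Brownian motions. The theorem also applies in the filtration $(\F_t \lor \G_T)_t$. It shows that $\mathbb{Q} = \pr$ on $\sigma(\xi) \lor \G_T$ and that the increments of $W$ after $t$ are independent of $\F_t \lor \G_T$. So $(\xi, W)$ is independent of $\G_T$. For $A \in \F_t$, the variable $\mathbb{Q}(A \mid \G_T) = \ev^{\pr}[Z_t\one_A \mid \G_T]$ is $\G_t$-measurable. Together with the independence of the increments, this gives \eqref{eq:compat}.

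Under $\mathbb{Q}$, the process $X$ solves \eqref{eq:sde} with measure argument $\hat\nu$ and $\gamma_t = \hat g(t, X_t, \hat\nu_t)$. By linear growth, $\sup_t |X_t|$ is square-integrable. Put $\Lambda_t = \int_0^t \lambda(s, X_s, \hat\nu_s) \, \d s$. By It\^o's formula and \eqref{eq:fubini}, $m_t = \ev^{\mathbb{Q}}[e^{-\Lambda_t}\delta_{X_t} \mid \G_T]$ solves the same linear equation as $\hat\nu$. Lemma \ref{lem:unique} gives $m_t = \hat\nu_t$, which is \eqref{eq:weighted}. We have thus obtained a closed-loop control. Since $\hat\nu_t \sim \nu_t$, its cost is the left-hand side of \eqref{eq:jensen}, and so it is at most the cost of the original control.
\end{proof}

\appendix

\section{Appendix}

\subsection{Existence and Uniqueness for the Strong Formulation} \label{app:wellposed}

We include the following standard localisation for completeness. The truncation is the one used in \cite[Appendix A.1]{HJ}.

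\begin{lemma} \label{lem:wellposed}
Let $\FF^0 = \FF^{W^0}$ and $\FF = \FF^{\xi, W, W^0}$. Let $\gamma_t(x)$ be an $\FF$-progressive $G$-valued field that is Lipschitz in $x$ with a deterministic constant. Then \eqref{eq:sde}--\eqref{eq:weighted} with control $\gamma_t(X_t)$ has a unique solution.
\end{lemma}

\begin{proof}
The coefficients of the equation for $(X, \Lambda)$ depend on its conditional law $\pi_t$ through $\Phi(\pi) = \int e^{-\max\{y, 0\}}\delta_x \, \pi(\d x, \d y)$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\[
d_1(\Phi(\pi), \Phi(\tilde\pi)) \le (2 + M_2(\pi))W_2(\pi, \tilde\pi).
\]
So the coefficients have linear growth and, by \eqref{eq:coeff}, are Lipschitz on $\{M_2(\pi) \le n\}$. Replace $\pi$ by its dilation by the factor $\min\{1, n/M_2(\pi)\}$. This map is induced by the projection onto a ball of $L^2$, so it is $1$-Lipschitz for $W_2$. The truncated equation is globally Lipschitz and is solved by Picard iteration.

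Any two solutions of the original equation, or of truncations at levels at least $n$, agree until $M_2(\pi_t)$ reaches $n$ for one of them. Indeed, this is an $\FF^0$-stopping time, so stopping commutes with $\ev^0$ and Gr\"onwall's inequality applies. Linear growth bounds $\ev\sup_t M_2^2(\pi_t)$ uniformly over all these solutions. Hence the probability of stopping before $T$ tends to zero as $n \to \infty$, which gives existence and uniqueness.
\end{proof}

\subsection{A Technical Result for Section \ref{sec:values}}

\begin{lemma} \label{lem:metric}
Inequality \eqref{eq:metric} holds for $v, \tilde v \in \M^2$, $0 < \delta \le \epsilon \le 1$, and $R = 1/\epsilon$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in \eqref{eq:dual}. Let $\phi$ be its product with the piecewise linear cutoff that equals one on $[-R, R]$ and vanishes outside $[-2R, 2R]$. Then $|\phi'| \le 4$ and $|\varphi - \phi| \le 2\epsilon w$. With $u = S(v^\epsilon - \tilde v^\delta)$, it follows that
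\[
\langle v - \tilde v, \varphi\rangle - C\epsilon\langle v + \tilde v, w\rangle \le \int (v^\epsilon - \tilde v^\delta)\phi \, \d x = \int u(\phi - \phi') \, \d x \le \|u\| \, \|(\phi - \phi')/p\|_{L^2}.
\]
On $[-2R, 2R]$ we have $p \ge w/25$, so the last factor is at most $C\|(1 + |x|)/w\|_{L^2} < \infty$.
\end{proof}

\end{document}
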